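\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\T{{\bf T}}
\def\OO{\mathscr O}
\def\LL{\mathscr L}
\def\FF{\mathscr F}
\def\UU{\mathscr U}
\def\BB{\mathscr B}
\def\cS{\mathscr S}
\def\EE{\mathcal E}
\def\HH{\mathsf H}
\def\m{\mathbf m}
\def\g{\mathfrak g}
\def\vt{\vartheta}
\def\ts{\tilde\sigma}
\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Elliptic classes of Bia{\l}ynicki-Birula cells}
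\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar, Rim\'anyi and Weber proved that the Borisov-Libgober classes of Schubert varieties of type $A$ are represented by elliptic weight functions, and hence are elliptic stable envelopes. We prove that elliptic stable envelopes are Borisov-Libgober classes of Bia{\l}ynicki-Birula cells on every cotangent bundle on which they are defined. We prove the same for a class of Hamiltonian reductions which contains all Nakajima quiver varieties. The fixed loci are arbitrary. For reductions of a representation the elliptic class is an explicit weight function. An example shows that for reductions some hypothesis is necessary.
\end{abstract}

\maketitle

\section{Introduction}

A torus action on a smooth variety $M$ leads to two families of classes in elliptic cohomology. The first comes from birational geometry. One resolves the closure of a Bia{\l}ynicki-Birula cell, puts multiplicities on the boundary, and pushes forward the elliptic class of Borisov and Libgober \cite{BL1,BL2}. The second family consists of the elliptic stable envelopes of Aganagic and Okounkov \cite{AO,O1}. They live on $T^*M$, or on a more general symplectic variety, and they are determined by a condition on their support.

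Kumar, Rim\'anyi and Weber \cite{KRW}, extending \cite{RW}, constructed the first family for Schubert varieties. Their main theorem says that on a partial flag variety of type $A$ these classes are represented by the weight functions of \cite{RTV}, so that the two families agree there. The proof compares two recursions over the Weyl group.

Here we show that the agreement has a geometric cause which does not involve a Weyl group. Our main result, Theorem \ref{thm:main}, says that {\em the elliptic stable envelope of a fixed component is the Borisov-Libgober class of the corresponding cell} in two situations. The first is $X=T^*M$ for any smooth quasi-projective $M$. The only condition is that the attracting set is closed, and this is already required in the definition of the envelope. The second is a smooth Hamiltonian reduction $X$ of $T^*M$ by a connected reductive group $G$, where $M$ is projective over an affine variety and $TM$ is globally generated. For instance, $M$ can be any smooth affine variety, so all Nakajima quiver varieties and all smooth hypertoric varieties are covered. In this situation the cell is that of the stack $[M/G]$, and its elliptic class is divided by the Euler class of the moment map equations, as the weight functions of \cite{RTV} are. In neither situation need the fixed points be isolated.

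The idea is as follows. The elliptic class of a normal crossing pair has as a factor the Euler class of the logarithmic cotangent bundle, twisted by the variable $h$. Over $T^*M$ this bundle has a tautological section, so the class is supported on the image of the zeros of that section. For an arbitrary resolution this image need not lie in the attracting set. In the first part of the paper we construct resolutions with enough vector fields to force it there. In the second part we deduce the main theorem. In the third part we compute the class when $M$ is a representation, and we recover the theorem of \cite{KRW}. We end with a reduction for which the statement fails.

\medskip

Let us place this among earlier results. For homogeneous spaces of arbitrary type the support property is sketched in \cite[\S9.2]{KRW}. For full flag varieties the agreement with stable envelopes is also noted by Lenart, Zhao and Zhong \cite{LZZ}, and the combinatorics of the classes is developed in \cite{LXZ}. Beyond homogeneous spaces, the closest results known to us are in $K$-theory. Following \cite{FRW}, Koncki \cite{Kon} and Koncki and Weber \cite{KW} identified (twisted) motivic Chern classes of cells with stable envelopes of $T^*M$. They assume that $M$ is projective, that the fixed points are isolated, and that the cells satisfy a local product condition. Formulas for elliptic envelopes of quiver varieties have been obtained by abelianization \cite{AO,Sm}, and the extension of classes from a reduction to the stack is studied in \cite{O2}.

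Several of our tools are borrowed. The link between characteristic classes, conormal varieties and logarithmic forms is classical in cohomology \cite{Gi,Al,MRWW}. Our first construction uses Drinfeld's degeneration of the graph of a $\C^*$-action \cite{Dr}, and it imitates the broken trajectories of Morse theory. The second compactifies the group, an idea used for derived categories in \cite{BDF}.

\section{Notation}

All varieties are complex. We fix the following data.

\begin{itemize}
\item $M$ is a smooth connected quasi-projective variety with commuting actions of a connected reductive group $G$ and a torus $\T$.
\item $\sigma$ is a cocharacter of $\T$. To treat a subtorus with a chamber, take $\sigma$ generic in the chamber. The {\em limit} of a point $x$ is $\lim_{t\to0}\sigma(t)x$, and the {\em attracting set} consists of the points which have a limit. We use the same words for other cocharacters.
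\item $\LL_1,\LL_2,\dots$ are finitely many $G\times\T$-equivariant line bundles on $M$, and $\LL_1$ is ample.
\item $\m:T^*M\to\g^*$ is the moment map. A point of $T^*M$ is semistable if some $G$-invariant section over $T^*M$ of a positive power of $\LL_1$ is nonzero at it.
\item $Q$ is the set of semistable points of $\m^{-1}(0)$, and $X=Q/G$.
\item $h,\mu_1,\mu_2,\dots$ are the coordinates of an extra torus, which is included in all equivariant statements. It acts trivially on $M$ and scales the fibers of $T^*M$ by $h^{-1}$.
\item $\vt(x)=(x^{1/2}-x^{-1/2})\prod_{n\ge1}(1-q^nx)(1-q^n/x)$, where $0<|q|<1$.
\end{itemize}

\begin{assumption}\label{assu}
One of the following holds.
\begin{itemize}
\item[(A)] $G$ is trivial, and the attracting set of $X=T^*M$ is closed.
\item[(B)] $M$ is projective over an affine variety, $TM$ is globally generated, and $G$ acts freely on $Q$.
\end{itemize}
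\end{assumption}

In case (B) the variety $X$ is smooth and projective over an affine variety, so its attracting set is closed too. Let $Y$ be the quotient by $G$ of the set of stable points of $T^*M$ with trivial stabilizer. The moment map cuts out $X\subset Y$ transversally. In case (A) we have $Y=X$.

\section{Cells and their boundary divisors}

\subsection{Attracting sets}
Let $\C^*$ act on $M$, let $M_0$ be a component of the fixed locus, and let $M^+$ be the set of points with limit in $M_0$. By the theorem of Bia{\l}ynicki-Birula, $M^+$ is smooth and the limit map $\ell:M^+\to M_0$ is a bundle of affine spaces. For $x\in M^+$ put $\FF_x=\ker d_x\ell$. In coordinates which linearize the action one sees that
\begin{equation}\label{eq:limit}
(x,\xi)\in T^*M\text{ has a limit}\iff x\text{ has a limit and }\xi|_{\FF_x}=0 .
\end{equation}
The limit is then the point $(\ell(x),\xi_0)$ of $T^*M_0\subset T^*M$ given by $\xi|_{T_xM^+}=\ell^*\xi_0$.

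The {\em level} of a component $F$ of $X^\sigma$ is the weight of $\sigma$ on $\LL_1^{-1}|_F$. We write $\Attr(F)$ for the set of points with limit in $F$, and $\Attr_{>c}$ for the union of these sets over the levels greater than $c$. In a projective embedding by a power of $\LL_1$, the limit of a point is its component of lowest weight. Hence $\Attr_{>c}$ is closed in $X$. For the same reason, if $F$ has level $c$, the graph of $\Attr(F)\to F$ is closed in $(X\setminus\Attr_{>c})\times F$.

\subsection{The cell of a fixed component}\label{sec:cell}
A lift to $Q$ of a point of $X^\sigma$ is fixed by $\ts=(\phi,\sigma)$ for a unique cocharacter $\phi$ of $G$. From now on we fix $\phi$ and a component $M_0$ of $M^{\ts}$, and $M^+$ and $\ell$ refer to $\ts$. Subscripts such as $R_{\ge0}$ or $r_0$ on a representation or a vector also refer to $\ts$-weights. Let $L$ be the centralizer of $\phi$, and let $P$ be the parabolic subgroup with Lie algebra $\g_{\geq0}$.

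Put $Q_0=Q\cap T^*M_0$, and let $Q^+$ be the set of points of $Q$ with $\ts$-limit in $Q_0$. Since $Q\to X$ is an equivariant principal bundle,
\[F=Q_0/L\]
is a union of components of $X^\sigma$, and $\Attr(F)=Q^+/P$. These components have a common level $k_0$, and $X^\sigma$ is a disjoint union of such sets $F$. Let $Y_0\subset Y^\sigma$ be the subvariety obtained in the same way from $T^*M_0$. The moment map of $L$ cuts out $F\subset Y_0$ transversally.

Embed $P$ in $G\times L$ by the inclusion and the projection. The {\em cell} of $F$ is
\[U=(G\times L)\times^PM^+,\]
together with the $G\times L\times\T$-equivariant map
\[f=(f_1,f_0):U\to M\times M_0,\qquad [g,l,x]\mapsto(gx,\;l\,\ell(x)).\]
If $G$ is trivial, then $F=T^*M_0$, and $U$ is the usual cell $M^+$ embedded as the graph of $\ell$. In general we regard $M_0$ as a subset of $U$ via $x\mapsto[1,1,x]$.

\begin{lemma}\label{lem:pic}
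Every equivariant line bundle $\mathscr N$ on $U$ is canonically isomorphic to $f_0^*(\mathscr N|_{M_0})$.
\end{lemma}

\begin{proof}
We may view $\mathscr N$ as a $P\times\T$-equivariant bundle on $M^+$. The algebra $\ell_*\OO_{M^+}$ is nonnegatively graded, with degree zero part $\OO_{M_0}$. By the graded Nakayama lemma, $\mathscr N\otimes\ell^*(\mathscr N|_{M_0})^{-1}$ has exactly one $\ts$-invariant section equal to $1$ on $M_0$. Its zero set is closed, invariant and disjoint from $M_0$, hence empty. The section is $L\times\T$-invariant by uniqueness. It is invariant under the unipotent radical of $P$, because that group has no nonconstant invertible functions.
\end{proof}

\subsection{Multiplicities}\label{sec:mult}
A {\em resolution} of the cell is a smooth $G\times L\times\T$-variety $Z$ containing $U$ as the complement of a simple normal crossing divisor $D=\bigcup D_i$, such that $f$ extends to a proper map $Z\to M\times M_0$. Put $\mathscr K=\omega_U|_{M_0}$. There are unique integers $m_{ik}$ and $a_i$ for which the isomorphisms of Lemma \ref{lem:pic} extend to
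\begin{equation}\label{eq:mult}
f_1^*\LL_k\simeq f_0^*\LL_k\Big(\sum_im_{ik}D_i\Big),\qquad
\omega_Z(D)\simeq f_0^*\mathscr K\Big(\sum_ia_iD_i\Big).
\end{equation}

When only the signs of the $m_{i1}$ and the order of the levels matter, we may replace $\LL_1$ by a power. We then assume that it gives an equivariant embedding $M\subset\PP(\HH)$. For $[v]\in M^+$ we have $v\in\HH_{\ge k_0}$ and $\ell([v])=[v_{k_0}]$. This gives the following.

\begin{lemma}\label{lem:proj}
The complement of the graph of $\ell$ in its closure in $M\times M_0$ is defined by $v_{k_0}=0$. Over $U$, the isomorphism $f_1^*\LL_1^{-1}\to f_0^*\LL_1^{-1}$ is $gv\mapsto lv_{k_0}$. In particular, if $G$ is trivial, then all $m_{i1}$ are positive.\qed
\end{lemma}

\section{Regular resolutions}

\subsection{The logarithmic conormal set}
Let $Z'$ be a possibly singular variety containing $U$ as a dense open subset. We call a local vector field on $Z'$ {\em logarithmic} if it preserves the ideal of $Z'\setminus U$. The values of such fields at $z$ form a subspace $T^{\log}_z\subset T_zZ'$. On a resolution this is the tangent space to the stratum of $D$ through $z$.

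\begin{lemma}\label{lem:lift}
There is a proper map $b:Z\to Z'$ with the following properties. It is an isomorphism over $U$, the variety $Z$ is smooth, $Z\setminus U$ is a simple normal crossing divisor, and $db(T_z^{\log})\supset T^{\log}_{b(z)}$ for all $z$. It is equivariant for any algebraic group acting on $(Z',U)$.
\end{lemma}

\begin{proof}
This is well known, see \cite[\S4]{GKK}. Take the functorial resolution, followed by the functorial principalization of the ideal of the complement of $U$ \cite{BM}, \cite[Chapter 3]{Kol}. These commute with smooth morphisms, also in the analytic category. Hence group actions lift, and so do the local flows of logarithmic vector fields.
\end{proof}

For a resolution $Z$, consider the triples $(z,p_1,p_0)$ with $z\in Z$,
\[p_1=(f_1(z),\xi_1)\in T^*M,\qquad p_0=(f_0(z),\xi_0)\in T^*M_0 .\]
Let $C$ be the set of triples for which $f_1^*\xi_1-f_0^*\xi_0$ vanishes on $T_z^{\log}$. Equivalently, this covector maps to zero in the fiber of $\Omega^1_Z(\log D)$. The Lie algebra of $G\times L$ acts by logarithmic vector fields, so
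\begin{equation}\label{eq:moment}
\m(p_1)=\m(p_0)=0\quad\text{on }C.
\end{equation}
Let $C^s\subset C$ be the open subset where $p_1,p_0\in Q$.

\begin{definition}\rm
A resolution is {\em regular} if for every $(z,p_1,p_0)\in C^s$ with $z\in D_i$ we have $m_{i1}>0$, and the image of $p_1$ in $X$ lies in $\Attr_{>k_0}$.
\end{definition}

\subsection{Cotangent bundles}

\begin{lemma}\label{lem:transv}
Assume {\rm(A)}. Suppose that $x\in M$ has limits in $M$ for both $\sigma$ and $\sigma^{-1}$. Let $M^-$ be the cell of $\sigma^{-1}$ through $x$. Then $\FF_x+T_xM^-=T_xM$.
\end{lemma}

\begin{proof}
Suppose that $\xi\ne0$ vanishes on both summands. By \eqref{eq:limit} it lies in the attracting set, which is closed and conical. Let $t\to\infty$, and rescale the covectors $\sigma(t)\xi$ so that a subsequence converges to a nonzero covector at the fixed point $o=\lim_{t\to\infty}\sigma(t)x$. This covector vanishes on $T_oM^-=(T_oM)_{\le0}$. It lies in the attracting set, so it also vanishes on $\FF_o=(T_oM)_{>0}$. This is a contradiction.
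\end{proof}

\begin{proposition}\label{prop:A}
In case {\rm(A)} the cell has a regular resolution.
\end{proposition}

\begin{proof}
By (A), every point of the closure of $U$ in $M$ has a limit in $M$. We construct a resolution such that
\begin{equation}\label{eq:fields}
\FF_{f_1(z)}\oplus0\subset df(T^{\log}_z)\quad\text{for all }z.
\end{equation}
This suffices. Indeed, for $(z,p_1,p_0)\in C$ the covector $\xi_1$ then vanishes on $\FF_{f_1(z)}$, so $p_1$ has a limit by \eqref{eq:limit}. If $z\in D_i$, Lemma \ref{lem:proj} shows that this limit has level greater than $k_0$ and that $m_{i1}>0$.

Choose a smooth equivariant projective completion $\bar M$, and embed it equivariantly in a projective space. Let $k_-(x)\le k_+(x)$ be the extreme $\sigma$-weights which occur in $x$. Put $M_{(c)}=\{x\in M:k_-(x)\le c\}$, an open subset of $M$. By induction on $c$ we construct a smooth $\T$-variety $Z_c\supset U$ with simple normal crossing boundary, which is proper over $M_{(c)}\times M_0$ and satisfies \eqref{eq:fields}. We start with $Z_c=U$, where $c$ is the value of $k_-$ on $U$. For large $c$ we obtain the desired resolution. Suppose that $Z_{c-1}$ is given.

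{\em Step 1: the graph of the action.} The open set $O=\{k_-\le c\le k_+\}\subset\bar M$ is a semistable locus for $\sigma$, so it has a good quotient. Let $O^0$ be its fixed locus. The closed subsets $O^+=\{k_-=c\}$ and $O^-=\{k_+=c\}$ of $O$ are attracted to $O^0$ by $\sigma$ and by $\sigma^{-1}$ respectively. Let $\Gamma\subset\C\times O\times O$ be the closure of
\[\{(t,x,x'):t\ne0,\ x'=\sigma(t)x\}.\]
Then $\Gamma$ is smooth over $\C$, and its fiber at $t=0$ is $O^+\times_{O^0}O^-$, cf.\ \cite{Dr}.

To see this, work over an affine open subset of the quotient. There $O=\Spec A$, where $A=\bigoplus A_k$ and $a\circ\sigma(t)=t^ka$ for $a\in A_k$, and
\[\Gamma=\Spec A[\,t,\ t^kA_k:k\in\mathbb Z\,].\]
At $t=0$ the ideal of $O^+$, which is generated by $A_{<0}$, vanishes at $x$. So we need only look near the image of $O^0$ in the quotient. There Luna's slice theorem reduces the claim to a linear action. For a linear action, $t$, the nonnegative components of $x$ and the negative components of $x'$ are coordinates on $\Gamma$, and the claim is clear.

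Let $O'$ be $O\cap M$ with those points of $O^+$ removed whose limit is not in $M$. Let $\Gamma'\subset\Gamma$ be the open set where $x\in O'$ and $x'\notin O^+$. On $\Gamma'$ we have $x'\in M_{(c-1)}$, because $M$ is open and invariant in $\bar M$. The group $\C^*$ acts by $u(t,x,x')=(ut,x,\sigma(u)x')$. The quotient $\Gamma'/\C^*$ is locally the Proj of the nonpositive part of the above algebra, graded by the power of $t$. Thus the action on $\Gamma'$ is proper, and $x:\Gamma'/\C^*\to O'$ is proper.

{\em Step 2: extension of $Z_{c-1}$.} Form the fiber product
\[\hat Z=\{(t,x,x',z)\in\Gamma'\times Z_{c-1}:x'=f_1(z)\}.\]
For $t\ne0$ the map $x'$ is a submersion. On the divisor $t=0$ it is a submersion to $O^-$. By \eqref{eq:fields} and Lemma \ref{lem:transv}, $O^-$ is transversal to every stratum of $Z_{c-1}$ at the points in question. Hence $\hat Z$ is smooth, and the divisor $t=0$ has normal crossings with the preimage of the old boundary.

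The action of $\C^*$ lifts to $\hat Z$ by $z\mapsto\sigma(u)z$. It preserves $x$ and $f_0(z)$, and the geometric quotient $\hat Z/\C^*$ is proper over $O'\times M_0$. Over $O'\cap M_{(c-1)}$ we have $t\neq0$, and there the quotient coincides with $Z_{c-1}$. Gluing the two, we obtain a $\T$-variety $Z'$ which is proper over $(M_{(c-1)}\cup O')\times M_0$. The set $M_{(c-1)}\cup O'$ contains the closure of $U$ in $M_{(c)}$. So $Z'$ is proper over $M_{(c)}\times M_0$.

{\em Step 3: vector fields.} We check \eqref{eq:fields} at a new point of $Z'$, represented by $(0,x,x',z)\in\hat Z$. We can move $x$ in its fiber of $O^+\to O^0$ while keeping the other entries fixed. So for $\eta\in\FF_x$ the vector $(0,\eta,0,0)$ is tangent to the boundary stratum of $\hat Z$. It is fixed by the stabilizer of the point, and hence extends invariantly along the $\C^*$-orbit. This orbit is closed in an invariant affine neighborhood. By complete reducibility the vector extends to an invariant vector field on that neighborhood, tangent to the boundary. The field descends to a logarithmic vector field on the quotient, and $df$ sends its value to $(\eta,0)$.

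Finally, Lemma \ref{lem:lift} applied to $Z'$ gives $Z_c$.
\end{proof}

\subsection{Hamiltonian reductions}\label{sec:B}
Assume (B). Choose a proper equivariant map from $M$ to a representation $V$. Choose also a finite dimensional submodule $\mathfrak v\subset H^0(M,TM)$ which generates $TM$. They give a map
\[\psi:T^*M\to R=V\oplus\mathfrak v^*\]
and a closed embedding $T^*M\subset\PP(\HH)\times R$. By a {\em positive invariant} we mean a $G$-invariant polynomial on $\HH\oplus R$ which is homogeneous of positive degree in $\HH$. A point is semistable exactly when some positive invariant is nonzero at it. If $([v],r)\in Q$, the orbit of $(v,r)$ is free and closed, since $G$ acts freely on all of $Q$. Therefore
\begin{equation}\label{eq:HM}
(v,r)\text{ has no limit under any nontrivial cocharacter of }G.
\end{equation}

Let $S\subset L$ be a maximal torus, and let $\Phi_L^+$ be a system of positive roots of $L$. Let $\Psi$ consist of $\Phi^+_L$ and the roots of $\g_{<0}$. Subdivide the dominant chamber of $L$ into a smooth fan such that no weight of $R$ changes sign on a cone. For a cone $c$, let $S_c\supset S$ be the corresponding affine toric variety. Let $b_c\in S_c$ be the limit of the cocharacters in the relative interior of $c$.

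The fan defines a smooth complete toroidal compactification $\bar L$ of $L$ \cite[\S6.2]{BK}. Hence $B=G\times^P\bar L$ is a smooth compactification of $(G\times L)/P$ with simple normal crossing boundary. We use its local structure, which follows from loc.\ cit. The map $\beta\mapsto(\beta,1)P$ extends to $S_c\subset B$. Every $G\times L$-orbit in $B$ contains some $b_c$. The map
\begin{equation}\label{eq:chart}
N_1\times N_0\times S_c\to B,\qquad(n_1,n_0,\beta)\mapsto(n_1,n_0)\cdot\beta
\end{equation}
is an open embedding. Here $N_1\subset G$ and $N_0\subset L$ are the unipotent subgroups with roots $\Psi$ and $-\Phi_L^+$.

\begin{proposition}\label{prop:B}
Assume {\rm(B)}, and let $Z'$ be the closure of $U$ in $B\times M\times M_0$. Then any $Z\to Z'$ with the properties in Lemma \ref{lem:lift} is a regular resolution.
\end{proposition}

\begin{proof}
{\em Step 1: graph bundles.} Let $R'$ be one of $V$, $\mathfrak v$, $\mathfrak v^*$, $R$. To a point $(g,l)P$ assign the subspace
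\[\{(gr,\,lr_0):r\in R'_{\ge0}\}\subset R'\oplus R'_0 .\]
At $\beta\in S$ this is the sum of $R'_{>0}\oplus0$ and of the lines $[\chi(\beta):1]$, one for each weight $\chi$ of $R'_0$. One of $\chi^{\pm1}$ is regular on $S_c$, so these lines extend over $S_c$. By \eqref{eq:chart} and equivariance, the subspaces extend to a subbundle $\mathcal G(R')$ over $B$. If $(r,r')$ lies in its fiber at $b_c$, then $r\in R'_{\ge0}$ and
\begin{equation}\label{eq:signs}
\text{the weights in $r_0$ are $\le0$ on $c$, and those in $r'$ are $\ge0$ on $c$.}
\end{equation}

{\em Step 2: if $(z,p_1,p_0)\in C$ lies over $b\in B$, then $(\psi(p_1),\psi(p_0))\in\mathcal G(R)_b$.} For the $V$-components this holds on $U$, and hence everywhere.

For the other components, note that a field $\eta\in\mathfrak v_k$ defines a function on $T^*M$ which is multiplied by $t^{-k}$ along $\ts(t)$. By \eqref{eq:limit}, every $\eta\in\mathfrak v_{\geq0}$ is therefore tangent to all cells of $\ts$, and $d\ell(\eta)=\eta_0$. A local section of $\mathcal G(\mathfrak v)$ is a vector field on $B\times M\times M_0$, vertical over $B$. By what we just said it is tangent to $U$, and hence to $Z'$.

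Let $M^>$ be the union of the cells of $\ts$ which lie in $\PP(\HH_{>k_0})$. It is closed in $M$. Our field preserves the preimage of $G\times^PM^>\subset G/P\times M$, and also the preimage of the boundary of $B$. By Lemma \ref{lem:proj}, the union of these two sets meets $Z'$ in $Z'\setminus U$. So the field is logarithmic on $Z'$.

Lemma \ref{lem:lift} now shows that $(\xi_1,-\xi_0)$ annihilates $\mathcal G(\mathfrak v)_b$. With this sign, the annihilator of $\mathcal G(\mathfrak v)$ is $\mathcal G(\mathfrak v^*)$, as one checks at the base point of $(G\times L)/P$. This proves the claim.

{\em Step 3: positivity of $m_{i1}$.} Let $(z,p_1,p_0)\in C^s$ with $z\in D_i$. We may assume that $z$ lies over $b_c$. Put $r=\psi(p_1)$ and $r'=\psi(p_0)$, so that \eqref{eq:signs} holds. Near $z$ we regard $n_1,n_0,\beta$ of \eqref{eq:chart} as maps defined on $Z$. Choose regular lifts $v$ of $n_1^{-1}f_1$ and $v'$ of $n_0^{-1}f_0$ to $\HH\setminus0$. By Lemma \ref{lem:proj},
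\begin{equation}\label{eq:e}
v_{k_0}=e\cdot\beta v',\qquad\ord_{D_i}e=m_{i1},
\end{equation}
for a rational function $e$. Define a cocharacter $\nu\in c$ by $\langle\chi,\nu\rangle=\ord_{D_i}\chi(\beta)$.

If $\nu=0$, the generic point of $D_i$ lies over $(G\times L)/P$. There $v_{k_0}$ vanishes by Lemma \ref{lem:proj}, so $m_{i1}>0$. Suppose that $\nu\neq0$. By \eqref{eq:signs}, $r'$ has a limit under $\nu$. By \eqref{eq:HM} applied to $p_0$, some weight $\chi$ occurring in $v'(z)$ satisfies $\langle\chi,\nu\rangle<0$. The $\chi$-component of \eqref{eq:e} shows that $e\chi(\beta)$ is regular at $z$. Hence $m_{i1}\ge-\langle\chi,\nu\rangle>0$.

{\em Step 4: the level of $p_1$.} If $\chi$ occurs in $v_{k_0}(z)$, then \eqref{eq:e} shows that $(e\chi(\beta))^{-1}$ is regular at $z$. Thus $\langle\chi,\nu\rangle\le-m_{i1}<0$. Together with \eqref{eq:signs}, this shows that $(v_{k_0}(z),r_0)$ has a limit under $\nu^{-1}$, with zero $\HH$-component. Hence all positive invariants vanish at $(v_{k_0}(z),r_0)$.

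The variety $X$ is proper over $R/\!/G$, and $r\in R_{\ge0}$. So the image of $p_1$ has a limit in $X$. Let $k$ be its level. Choose a $\sigma$-homogeneous positive invariant $\pi$ which is nonzero at this limit, and let $d$ be its degree in $\HH$. Then $\pi(v(z),r)\ne0$ and $\pi\circ\ts(t)=t^{dk}\pi$. As $t\to0$,
\[t^{d(k-k_0)}\,\pi(v(z),r)=\pi\big(t^{-k_0}\ts(t)v(z),\,\ts(t)r\big)\longrightarrow\pi(v_{k_0}(z),r_0)=0 .\]
Therefore $k>k_0$.
\end{proof}

\section{The Borisov-Libgober class of a cell}

\subsection{Elliptic cohomology}
We use the equivariant elliptic cohomology of the curve $\C^*/q^{\mathbb Z}$, with the conventions of \cite{O1,O2}; see also \cite{Ga}. A class on $N$ is a section of a line bundle on the scheme $\Ell(N)$. We allow poles in $h$, in the $\mu_k$, and in the characters of $\T$ which are trivial on $\sigma$. We need the following standard facts.

\begin{itemize}
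\item A vector bundle $\mathscr V$ has an Euler class $\vt(\mathscr V)$, the product of $\vt$ over its Chern roots. It is a section of a line bundle $\Theta(\mathscr V)$. The assignment $\Theta$ takes sums in $K$-theory to tensor products, and $\Theta(\mathscr V^*)\simeq\Theta(\mathscr V)$.
\item For a line bundle $\LL$ and a character $y$ put $\UU(\LL,y)=\Theta((\LL-1)(y-1))$. This is multiplicative in each argument, and
\[\Theta(y\mathscr V)\simeq\Theta(\mathscr V)\otimes\UU(\det\mathscr V,y)\otimes\Theta(y)^{\operatorname{rk}\mathscr V}.\]
\item A proper map $f:N'\to N$ of smooth varieties pushes sections of $\Theta(TN'-f^*TN)\otimes f^*\BB$ forward to sections of $\BB$. The same holds for classes with supports, that is, for the cohomology of $N$ relative to the complement of a closed subset. For a closed embedding, push-forward is an isomorphism onto the cohomology with support in $N'$ (the Thom isomorphism).
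\item An equivariant section of $\mathscr V$ lifts $\vt(\mathscr V)$ to a class with support in its zero set. If the section is transversal, this lift is the push-forward of $1$.
\end{itemize}

\subsection{The class $E(Z)$}
Let $Z$ be a resolution of the cell, of dimension $n$. Put
\[y_i=h^{a_i}\prod_k\mu_k^{m_{ik}} .\]
If no $y_i$ is identically $1$, define
\begin{equation}\label{eq:class}
\EE(Z)=\vt\big(h^{-1}\Omega^1_Z(\log D)\big)\prod_i\frac{\vt(y_i\OO(D_i))}{\vt(y_i)} .
\end{equation}
In $K$-theory $T_Z(-\log D)=TZ-\sum(\OO(D_i)-1)$. In terms of the Chern roots $\tau_j$ of $TZ$ we thus have
\[\EE(Z)=\Big(\frac{-\vt(h)}{\vt'(1)}\Big)^{n}\;\prod_{j=1}^n\frac{\vt(h\tau_j)\vt'(1)}{\vt(h)}\;\prod_i\frac{\vt(y_i\OO(D_i))\,\vt(h)}{\vt(h\OO(D_i))\,\vt(y_i)} .\]
Set $\mu_k=h^{\lambda_k}$. Apart from the first factor, this is then the Borisov-Libgober class of the pair $(Z,\Delta_\lambda)$ in the form used in \cite[\S5]{KRW}, where
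\[\Delta_\lambda=\sum_i\Big(1-a_i-\sum_k\lambda_km_{ik}\Big)D_i .\]
Write $\LL_\lambda=\sum\lambda_k\LL_k$ additively. By \eqref{eq:mult},
\begin{equation}\label{eq:crepant}
K_Z+\Delta_\lambda=f_0^*(\mathscr K+\LL_\lambda)-f_1^*\LL_\lambda .
\end{equation}
Put $\UU=\bigotimes_k\UU(\LL_k,\mu_k)$. Both $\UU$ and the $y_i$ are unchanged if we change the basis $\LL_k$ and make the dual change of the variables $\mu_k$.

\begin{lemma}\label{lem:bundle}
The class $\EE(Z)$ is a section of $\Theta(TZ)\otimes f_1^*\UU\otimes f_0^*\BB_0$, where $\BB_0=\UU^{-1}\otimes\UU(\mathscr K^{-1},h)\otimes\Theta(h)^n$.
\end{lemma}

\begin{proof}
The Euler class in \eqref{eq:class} is a section of
\[\Theta(T_Z(-\log D))\otimes\UU(\omega_Z(D)^{-1},h)\otimes\Theta(h)^n .\]
The $i$-th factor is a section of $\Theta(\OO(D_i))\otimes\UU(\OO(D_i),y_i)$. The bundles $\Theta(T_Z(-\log D))$ and $\Theta(\OO(D_i))$ multiply to $\Theta(TZ)$. By \eqref{eq:mult},
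\[\bigotimes_i\UU(\OO(D_i),y_i)\simeq\UU\big(\omega_Z(D)\otimes f_0^*\mathscr K^{-1},h\big)\otimes f_1^*\UU\otimes f_0^*\UU^{-1}.\qedhere\]
\end{proof}

So we can define the {\em elliptic class of the cell},
\[E(Z)=f_*\EE(Z).\]
It is a class on $M\times M_0$, or equivalently on $T^*M\times T^*M_0$.

\begin{proposition}\label{prop:indep}
Suppose that for some rational $\lambda$ all coefficients of $\Delta_\lambda$ are smaller than $1$. This is always so if $G$ is trivial. Then the image of $E(Z)$ in Borel equivariant cohomology is independent of the resolution. If moreover $M$ is projective or a representation, then $E(Z)$ itself is independent of the resolution.
\end{proposition}

\begin{proof}
For trivial $G$ take $\lambda_1\gg0$ and use Lemma \ref{lem:proj}. Any two resolutions are dominated by a third, and by \eqref{eq:mult} maps between resolutions are crepant for the divisors $\Delta_\lambda$. Crepant push-forward preserves the elliptic class of a pair whose coefficients are smaller than $1$; see \cite{BL1,BL2}, and \cite{Wa} for the equivariant version. This applies to all rational $\lambda$ in an open set, and the classes are meromorphic in $h$ and $\mu$. The first claim follows.

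In the last two cases, the fixed locus in $M\times M_0$ of any subgroup of a maximal torus is equivariantly formal. The elliptic cohomology is then a locally free sheaf on a connected abelian variety. So a section is determined by its expansion at the origin.
\end{proof}

\subsection{The class on the reduction}\label{sec:reduced}
Let $Z$ be regular. Consider the triples $(z,p_1,p_0)$ such that $p_1$ and $p_0$ define points of $Y$ and $Y_0$. Let $\tilde Z$ be the quotient of this space by the free action of $G\times L$. The map $\tilde f:\tilde Z\to Y\times Y_0$ is proper, with relative tangent bundle $TZ-TM-TM_0$. On $\tilde Z$ the bundle $h^{-1}\Omega^1_Z(\log D)$ has the equivariant section
\[\kappa=f_1^*\xi_1-f_0^*\xi_0 .\]
It lifts \eqref{eq:class} to a class with support in $C^s/(G\times L)$.

The $i$-th factor of \eqref{eq:class} equals $1$ away from $D_i$. By regularity, the divisors with $m_{i1}\le0$ do not meet the support. By excision their factors can be omitted. Thus the lifted class is defined even if some $y_i$ is identically $1$.

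By \eqref{eq:moment}, its push-forward is a class with support in the smooth subvariety $\iota:X\times F\hookrightarrow Y\times Y_0$. We define $E^\circ(Z)$ to be the class on $X\times F$ which corresponds to it under the Thom isomorphism. Whenever $E(Z)$ is defined, we have
\begin{equation}\label{eq:iota}
E(Z)|_{Y\times Y_0}=\iota_*E^\circ(Z).
\end{equation}
In case (A) simply $E^\circ(Z)=E(Z)$.

\section{Elliptic classes are stable envelopes}

\subsection{Stable envelopes}
We take the polarization $TM-\g$ of $X$ and the line bundle
\[\cS=\Theta(TM-\g)\otimes\UU .\]
The graph of $\Attr(F)\to F$ is closed in $\Omega=(X\setminus\Attr_{>k_0})\times F$, and its projection to $F$ is a homotopy equivalence. Hence there is a unique line bundle $\BB$ on $\Ell(F)$ with an identification, along the graph, of $\cS\boxtimes\BB$ with $\Theta$ of the normal bundle. Pushing forward $1$ gives a section $[\Attr(F)]$ of $\cS\boxtimes\BB$ over $\Omega$.

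Okounkov \cite[Theorem 1]{O1} proved that, when the attracting set is closed, $\cS\boxtimes\BB$ has a section $\Stab_F$ over $X\times F$ which is supported on the full attracting set of $F$ and restricts to $[\Attr(F)]$ on $\Omega$. This is the {\em elliptic stable envelope}. We need uniqueness in the following form. The argument is that of \cite{AO,O1}.

\begin{lemma}\label{lem:unique}
A section of $\cS\boxtimes\BB$ over $X\times F$ which vanishes on $\Omega$ is zero.
\end{lemma}

\begin{proof}
We use induction on the level. Suppose that the section vanishes outside $\Attr_{>c-1}\times F$, where $c>k_0$. Let $F'$ be the union of the fixed components of level $c$, and let $N^-$ be its repelling normal bundle. Restrict to the complement of $\Attr_{>c}\times F$, in which $\Attr(F')\times F$ is closed. Push-forward from this subvariety is injective, since $\vt(N^-)$ is not a zero divisor. So our section comes from a section of $(\cS\otimes\Theta(-N^-))\boxtimes\BB$ on $\Ell(F'\times F)$.

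This scheme is fibered in the elliptic curves corresponding to $\sigma$. On each fixed component, the nonzero $\sigma$-weights of the polarization agree up to sign with the repelling weights. Hence the bundle has degree zero on these curves. Its class depends on $\mu_1$ through $\mu_1^{k_0-c}$. For generic $\mu_1$ it is therefore nontrivial and has no sections. Thus the section vanishes outside $\Attr_{>c}\times F$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Under Assumption \ref{assu}, the cell of $F$ has a regular resolution, and for every regular resolution $Z$,
\[E^\circ(Z)=\Stab_F .\]
In case {\rm(A)} this says that $E(Z)=\Stab_F$, and if $M$ is projective any resolution may be used. In case {\rm(B)}, whenever $E(Z)$ is defined, $E(Z)|_{Y\times Y_0}=\iota_*\Stab_F$, and hence
\[E(Z)|_{X\times F}=\vt(h^{-1}\g)\,\vt(h^{-1}\mathfrak l)\,\Stab_F .\]
\end{theorem}

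\begin{proof}
Regular resolutions exist by Propositions \ref{prop:A} and \ref{prop:B}.

We first find the line bundle of $E^\circ(Z)$. By Lemma \ref{lem:bundle}, the push-forward to $Y\times Y_0$ is a section of the exterior product of $\Theta(TM)\otimes\UU$ with a line bundle on $\Ell(Y_0)$. The normal bundle of $\iota$ is $h^{-1}\g\boxplus h^{-1}\mathfrak l$. Since $\det\g$ is trivial, $\Theta(h^{-1}\g)\simeq\Theta(\g)\otimes\Theta(h)^{\dim G}$. So $E^\circ(Z)$ is a section of $\cS\boxtimes\BB'$ for some line bundle $\BB'$ on $\Ell(F)$.

Next we restrict to $\Omega$. By regularity, the zeros of $\kappa$ over $\Omega$ have $z\in U$. There all factors of \eqref{eq:class} except the Euler class equal $1$. By equivariance it is enough to study $\kappa$ at the points $z=[1,1,x]$. The space $T_zU$ contains $T_xM^+$, with quotient $\g/\g_{>0}$. So the equations $\kappa=0$ fall into two groups.

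The first group is $\xi_1|_{T_xM^+}=\ell^*\xi_0$. These are independent linear equations on $\xi_1$. By \eqref{eq:limit} they say that $p_0$ is the $\ts$-limit of $p_1$. Thus they cut out the attracting manifold of $T^*M_0$ in $T^*M$.

On this manifold $\m$ takes values in $(\g^*)_{\ge0}=(\g/\g_{>0})^*$, and the second group of equations is $\m(p_1)=0$. Along $Q_0$ its differential is the nonnegative weight part of the surjection $d\m$, so it is surjective. By equivariance it is surjective along $Q^+$.

Hence $\kappa$ is transversal over $U$. Its zero set there is $Q^+/P=\Attr(F)$, which $\tilde f$ embeds as the graph of the limit map. So $E^\circ(Z)|_\Omega$ is the push-forward of $1$ from this graph, for an identification of $\cS\boxtimes\BB'$ along the graph with $\Theta$ of its normal bundle. This identifies $\BB'$ with $\BB$, and $E^\circ(Z)|_\Omega$ with $[\Attr(F)]$. Lemma \ref{lem:unique} gives $E^\circ(Z)=\Stab_F$.

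The other statements follow from \eqref{eq:iota} and Proposition \ref{prop:indep}.
\end{proof}

For homogeneous spaces we obtain the following. We use the notation $E(X_w^{\mathsf P},\lambda)$, $\LL^{\mathsf P}(\lambda)$, $\rho$ and $\bar\rho^L$ of \cite{KRW}.

\begin{corollary}\label{cor:GP}
Let $M=\mathsf G/\mathsf P$, with $\mathsf G$ semisimple of any type, and let $\sigma$ be regular dominant. Then
\[\Stab_w=\Big(\frac{-\vt(h)}{\vt'(1)}\Big)^{\dim X^{\mathsf P}_w}\vt(TM)\,E(X^{\mathsf P}_w,\lambda),\]
where $\mu_k=h^{\lambda_k}$ and $\sum\lambda_k\LL_k=\LL^{\mathsf P}(\lambda+\rho-\bar\rho^L)$.
\end{corollary}

\begin{proof}
Condition (A) holds because $T^*M$ is projective over an affine variety. The cells are the Schubert cells. By \cite[\S3 and \S6.1]{KRW}, the pair defining $E(X_w^{\mathsf P},\lambda)$ has log canonical class $\LL^{\mathsf P}(\bar\rho^L-\rho-\lambda)$. By \eqref{eq:crepant}, its crepant pull-back to a Bott-Samelson resolution is linearly equivalent to our boundary divisor. Both divisors are supported outside the cell, which has no nonconstant invertible functions. So they are equal.
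\end{proof}

\section{Weight functions}

\subsection{The formula}
Let $M=V$ be a representation, let $\LL_k$ be given by characters $\theta_k$ of $G$, and suppose that $G$ acts freely on $Q$. In Section \ref{sec:B} take for $\mathfrak v$ the constant vector fields, and choose a fan as there. For a dominant cocharacter $\nu$ put $y_\nu=h^{a(\nu)}\prod_k\mu_k^{\langle\theta_k,\nu\rangle}$, where
\[a(\nu)=\sum_{\chi\in V_0}\max(0,-\langle\chi,\nu\rangle)-\sum_{\chi\in V_{>0}}\langle\chi,\nu\rangle-\sum_{\alpha\in\Psi}\langle\alpha,\nu\rangle .\]
Here $\chi$ runs over weights of $S\times\T$, counted with multiplicity.

For a maximal cone $c$, let $\nu_j$ be its primitive generators and $e_j$ the dual basis. Put $\epsilon_c(\chi)=1$ if $\chi\in V_{>0}$, or if $\chi\in V_0$ is negative inside $c$. Otherwise put $\epsilon_c(\chi)=0$. Let $t,s\in S$ be the variables of $G$ and of $L$; the variables of $\T$ are suppressed. Define
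\begin{multline*}
u_c=\prod_{\alpha\in\Psi}\frac{\vt(ht^\alpha)}{\vt(t^\alpha)}\;
\prod_{\alpha\in\Phi_L^+}\frac{\vt(hs^{-\alpha})}{\vt(s^{-\alpha})}\;
\prod_j\frac{\vt(h)\,\vt\big(y_{\nu_j}(t/s)^{e_j}\big)}{\vt(y_{\nu_j})\,\vt\big((t/s)^{e_j}\big)}\\
\times\prod_{\chi\in V}\vt\big(h^{\epsilon_c(\chi)}\chi(t)\big)\prod_{\chi\in V_0}\vt\big(h^{1-\epsilon_c(\chi)}\chi(s)\big).
\end{multline*}
The {\em weight function} of $F$ is
\[\mathbf W_F=(-1)^{\dim U}\,\Sym_t\Sym_s\sum_cu_c ,\]
where $\Sym_t$ and $\Sym_s$ are the sums over the Weyl groups of $G$ and of $L$.

\begin{theorem}\label{thm:weight}
Suppose that $y_\nu$ is not identically $1$ for any ray $\nu$ of the fan. Then $\mathbf W_F=E(Z)$ for a regular resolution $Z$. In particular $\mathbf W_F$ is holomorphic in $t$ and $s$, and its evaluation on the Chern roots of the tautological bundles of $Y\times Y_0$ is $\iota_*\Stab_F$.
\end{theorem}

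\begin{proof}
The variety $Z'$ of Proposition \ref{prop:B} is the total space of $\mathcal G(V)$. It is smooth with simple normal crossing boundary, so $Z=Z'$ is regular. Its boundary divisors correspond to the rays.

The fixed points of $S\times S$ in $B$ are the translates of the points $b_c$, with $c$ maximal, by the two Weyl groups. By \eqref{eq:chart} the tangent weights at $b_c$ are $t^\alpha$ for $\alpha\in\Psi$, then $s^{-\alpha}$ for $\alpha\in\Phi_L^+$, and $(t/s)^{e_j}$. The last ones are normal to the boundary divisors. The fiber of $\mathcal G(V)$ has the weights $\chi(t)$ with $\epsilon_c(\chi)=1$, and the weights $\chi(s)$ with $\chi\in V_0$ and $\epsilon_c(\chi)=0$.

The group $G$ acts trivially on bundles over $M_0$. So comparing the $t$-weights in \eqref{eq:mult} gives $m_{jk}=\langle\theta_k,\nu_j\rangle$ and $a_j=a(\nu_j)$.

Now push \eqref{eq:class} forward to $B\times V\times V_0$. This multiplies it by the Euler class of $(V\oplus V_0)/\mathcal G(V)$. In the localization formula on $B$, the point $b_c$ then contributes $(-1)^{\dim U}u_c$. The last claim follows from Theorem \ref{thm:main}.
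\end{proof}

\subsection{Quiver varieties}
Let the $\theta_k$ generate the character group of $G$. If $G$ is a torus, the hypothesis of Theorem \ref{thm:weight} is automatic. For a Nakajima variety, $G$ is a product of general linear groups. Take the fan whose maximal cones are given by the orderings of $0$ and the coordinates of $\nu$. It is smooth, and no weight of $V$ changes sign on a cone. Up to sign, its rays are spanned by vectors with entries $0$ and $1$, and the product of the determinants is nontrivial on each of them. So Theorem \ref{thm:weight} applies to every fixed component of every Nakajima variety.

\begin{example}\rm
We use the notation $k^{(u)}$, $I$, $i_a^{(u)}$, $t_a^{(u)}$, $p_{I,j}$ of \cite[\S8.1]{KRW}. Let
\[V=\bigoplus_{u<m}\Hom(\C^{k^{(u)}},\C^{k^{(u+1)}}),\qquad G=\prod_{u<m}\mathrm{GL}_{k^{(u)}} .\]
Let $\mu_u$ correspond to the character $\det_u^{-1}$, and let the product of these characters define stability. Then $X$ is the cotangent bundle of a partial flag variety. Let $\sigma$ be regular dominant.

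For the fixed point $I$ the group $L$ is a torus. The weight $\chi=t_b^{(u+1)}/t_a^{(u)}$ lies in $V_{>0}$, $V_0$ or $V_{<0}$ according as $i_b^{(u+1)}$ is smaller than, equal to, or greater than $i^{(u)}_a$. The weights of $V_0$ form a basis of the characters of $S$, so we may use the fan of orthants. On $F$ they all satisfy $\chi(s)=1$. Hence only the positive orthant contributes. Up to a factor depending only on $h$, the function $\mathbf W_I$ becomes
\[\Sym_t\prod_{u,\,a<b}\frac{\vt(ht_b^{(u)}/t_a^{(u)})}{\vt(t_b^{(u)}/t_a^{(u)})}\prod_{\chi\in V_{>0}}\vt(h\chi)\prod_{\chi\in V_0}\frac{\vt(y_\chi\chi)}{\vt(y_\chi)}\prod_{\chi\in V_{<0}}\vt(\chi).\]
Let $\chi\in V_0$ correspond to $i=i_a^{(u)}\in I_j$. The dual cocharacter is $-1$ on the variables attached to $i$ in the groups $j,\dots,u$, and $0$ elsewhere. The sum defining $a(\nu)$ telescopes and gives
\[y_\chi=h^{1+p_{I,j}(i)-p_{I,u+1}(i)}\prod_{b=j}^u\mu_bh^{-k_b}.\]
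This is the numerator of the weight function of \cite{RTV}, whose ratio $\mu_{b+1}/\mu_b$ is our $\mu_bh^{-k_b}$. The denominator there is $\pm\vt(h^{-1}\g)$. Thus the main theorem of \cite{KRW}, with its shift of variables, results from computing one stable envelope in two ways: by Theorem \ref{thm:weight} and by Corollary \ref{cor:GP}.
\end{example}

\section{Remarks}

\subsection{Log terminality}
In case (B) the condition of Proposition \ref{prop:indep} can fail. Then $E(Z)$, if defined, is still the push-forward of the elliptic class of the smooth pair $(Z,\Delta_\lambda)$. But we claim independence of the regular resolution only for $E^\circ(Z)$. One can restore log terminality for $\lambda_1\gg0$ by giving the coefficient $0$ to the divisors with $m_{i1}\le0$. By Section \ref{sec:reduced} this does not affect $E^\circ(Z)$.

\subsection{A reduction for which the statement fails}
One might hope that Theorem \ref{thm:main} holds for every smooth reduction with closed attracting set. This is false, even if $M$ is projective over an affine variety.

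Let $M$ be the quotient of $\{(x_0,x_1,x_2,x_3):(x_1,x_2)\ne0\}$ by $\C^*$ acting with weights $(-1,1,1,-1)$. It is the total space of $\OO_{\PP^1}(-1)^{\oplus2}$. Let $G'\subset(\C^*)^4$ be the stabilizer of $x_2x_3/(x_0x_1)$, and let $G=G'/\C^*$. Let $\sigma$ scale $x_0$ with weight $-1$. Let the $\LL_k$ be given by generators of the character group of $(\C^*)^4$, the first being $(0,1,-2,-3)$.

The reduction of $T^*\C^4$ by $G'$ is the minimal resolution of the $A_3$ singularity. Its fixed points form a chain $P_0,P_1,P_2,P_3$, and $P_j$ has level $j$. The variety $X$ is the complement of the curve $x_1=x_2=0$, which joins $P_1$ and $P_2$. Both $\Attr(P_0)$ and $\Attr(P_3)$ are closed in $X$. So $\Stab_{P_0}=[\Attr(P_0)]$, and this class vanishes at $P_3$.

For $F=P_0$ we have $M^+=M_0=\{x_0=0\}$, a toric surface with big torus $G$. The cell $U=G\times M_0$ maps birationally to $M_0\times M_0$. By \eqref{eq:crepant}, $(Z,\Delta_\lambda)$ is the crepant pull-back of a pair on $M_0\times M_0$. The two divisors $x_j=0$ of this pair have $y=\zeta_j$ and $y=h/\zeta_j$, where $\zeta_1,\zeta_2,\zeta_3$ are independent monomials in $\mu$. The pair is log terminal for $\zeta_j=h^{1/2}$, so the elliptic class can be computed on $M_0\times M_0$.

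The result is $\vt(h)^4\,\vt(\OO_M(M_0))$ times six factors as in \eqref{eq:class}. Each of these factors involves some $\zeta_j$, so it is nonzero at every fixed point. At $P_3$ the cotangent coordinate dual to $x_0$ is nonzero, so $\OO_M(M_0)$ has weight $h^{-1}$ there. Hence the elliptic class does not vanish at $(P_3,P_0)$, and it differs from $\iota_*\Stab_{P_0}$.

So global generation of $TM$ cannot simply be dropped from (B). We have not decided whether it can be weakened to the condition that $T^*M$ is projective over an affine variety.

\end{document}
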